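\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\bk}{\mathbb K}
\newcommand{\cw}{\mathcal W}
\newcommand{\cf}{\mathcal F}
\newcommand{\br}{\mathbf r}
\newcommand{\bS}{\mathbf S}
\newcommand{\lam}{\lambda}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sff}{\mathsf f}
\newcommand{\sH}{\mathsf H}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\GL}{GL}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[Whittaker functions for relative theta representations]{Unramified Whittaker functions for relative theta representations: product formulas and duality}
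\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a relative theta representation of a Brylinski--Deligne cover of $\GL_r$, we determine exactly when the value of the unramified Whittaker function at the identity is a product of linear factors, and we find the factors. This gives the exact range of a formula of Cai and disproves his expectation about that range. The main tool is a duality valid on the whole torus. It also expresses the Whittaker function of Suzuki's distinguished representation as an LLT polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a linear group, the Casselman--Shalika formula identifies the unramified Whittaker function with a character, and this is what makes local Rankin--Selberg integrals computable. On a covering group there are many Whittaker functionals, and the general formulas \cite{CO,McN,CGP} are long sums. Closed expressions can be expected only for special inducing data. The main examples are the relative theta representations of covers of $\GL_r$, which are induced from a theta representation of a Levi subgroup. They enter the integrals of \cite{Su98,Kap,Gin}.

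Let the Levi subgroup be $M=\GL_{r_1}\times\cdots\times\GL_{r_k}$ and put $\br=(r_1,\dots,r_k)$. Let $n$ be the integer $n_Q$ attached to the cover, and let $u_1,\dots,u_k$ be the Satake parameters of the blocks. The Whittaker functions vanish if some $r_j>n$, so assume $r_j\le n$ for all $j$. Cai \cite[Theorem 8.1]{Cai} proved that, for $w\in W(M)$,
\begin{equation}\label{eq:cai}
\cw_{w[0]}(0,\chi)=g(w,0)\prod_{i<j}\ \prod_{l=n-r_j+1}^{r_i}(1-q^{-l}u_i/u_j),
\end{equation}
where $g(w,0)$ is a product of Gauss sums. He assumed that $r_i+r_j>n$ for all $i,j$. He also imposed a numerical condition, which can be rewritten as
\begin{equation}\label{eq:strange}
\Big(\sum_{j\le i}(n-r_j)\Big)\Big(\sum_{j>i}(n-r_j)\Big)<n\qquad(1\le i<k),
\end{equation}
and he expected \eqref{eq:strange} to be unnecessary \cite[Remark 8.2]{Cai}. We address the following questions.
\begin{itemize}
\item For which $\br$ is \eqref{eq:cai} true? For which $\br$ is there any product formula? What happens away from the identity?
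\end{itemize}
Place arcs $A_1,\dots,A_k$ of lengths $r_1,\dots,r_k$ end to end on the circle $\bz/n$.

\begin{Thm}[Theorems \ref{thm:main} and \ref{thm:torus}]
\leavevmode
\begin{enumerate}
\item Formula \eqref{eq:cai} holds if and only if $\sum_j(n-r_j)\le n$ or $\sum_{r_j<n}r_j\le n$.
\item The value $\cw_0(0,\chi)$ is a product of factors $1-\beta u_i/u_j$ if and only if $\br$ satisfies the elementary condition of Definition \ref{def:adm}. This is always the case for $k\le3$. When it holds,
\[
\cw_{w[0]}(0,\chi)=g(w,0)\prod_{i<j}\ \prod_{l=n-r_j+1}^{n-r_j+|A_i\cap A_j|}(1-q^{-l}u_i/u_j).
\]
\item For every $\br$, every Whittaker functional and every torus element, an explicit identity relates the Whittaker function for $\br$ to those for $(n-r_1,\dots,n-r_k)$. For $\br=(n,\dots,n)$ it evaluates the Whittaker function as an explicit factor times an LLT polynomial.
\end{enumerate}
\end{Thm}

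In particular \eqref{eq:strange} can be weakened but not dropped. For $n=3$ and $\br=(2,2,2,2)$, the true value has the factor $1-q^{-3}u_1/u_4$ in addition to those in \eqref{eq:cai}. For $n=3$ and $\br=(2,2,2,2,2)$ it is not a product of such factors at all.

The case of at most two blocks goes back to Suzuki \cite{Su97,Su98}; see also \cite{Gao}. For $\br=(n,\dots,n)$, Kaplan \cite{Kap} computed the values at the elements $\mathrm{diag}(\varpi^l,1,\dots,1)$. From \cite{Kap,Cai} we take the strategy of locating zeros, bounding a degree and fixing one coefficient. Our source of zeros is the wheel condition, familiar from the quantum Knizhnik--Zamolodchikov equation \cite{DZ,KT,FZ}.

The duality rests on the known relation between metaplectic Whittaker functions and quantum affine $\mathfrak{sl}_n$ \cite{BBB,GGK,Buc}. The Fock space of \cite{KMS} and supersymmetric LLT polynomials were brought into the subject in \cite{BBBG}. We combine this relation with the symmetry between the $r_j$-th and $(n-r_j)$-th exterior powers.

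The paper is organized as follows. Sect.~\ref{sec:prelim} collects the results that we quote. In Sect.~\ref{sec:whit} we encode Whittaker functions as polynomials, and in Sect.~\ref{sec:theta} we specialize them to relative theta representations. The duality at the identity is established in Sect.~\ref{sec:duality}. The main results are stated and proved in Sect.~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Intervals $[a,b)$ consist of integers, $a_+=\max(a,0)$, and $|\gamma|$ is the sum of the entries of $\gamma$. The bracket of a statement is $1$ if the statement is true and $0$ otherwise.

\subsection{Covering groups}
We use the setting of \cite[Sects.~2--3]{Cai}. Thus $F$ is a $p$-adic field with residue field of size $q$, and $\overline G$ is the degree $n_0$ Brylinski--Deligne cover of $\GL_r(F)$ attached to a pair $(D,\eta)$ with quadratic form $Q$. We assume $p\nmid n_0$ and $\mu_{2n_0}\subset F$. Since the derived group is simply connected, we may take $\eta=1$. Put $n=n_0/\gcd(n_0,Q(\alpha^\vee))$. We assume $n\ge2$, the case $n=1$ being the classical formula.

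The cocharacter lattice is $Y=\bz^r$, with standard basis $e_i$, and $Y_{Q,n_0}\cap Y^{sc}=nY^{sc}$. For $\gamma\in Y$ let $\mathbf s_\gamma$ be the standard lift of $\varpi^\gamma$. Given an unramified genuine character $\chi$, choose $x_1,\dots,x_r\in\bc^\times$ with
\[
\chi_\alpha:=\chi(\mathbf s_{n\alpha^\vee})=x_i/x_j\qquad(\alpha^\vee=e_i-e_j).
\]

Put $v=q^{-1}$ and $\sfc(X)=(1-vX)/(1-X)$. The Gauss sum $g(d)=\mathbf g_{\psi^{-1}}(dQ(\alpha^\vee))$ depends only on $d$ modulo $n$. It satisfies $g(0)=-v$, and $g(d)g(-d)=v$ if $n\nmid d$. Let $\delta=(0,1,\dots,r-1)$. For $w\in W=S_r$ put
\[
w[\gamma]=w(\gamma+\delta)-\delta,\qquad g(w,0)=\prod_{i<j,\ w(i)>w(j)}g(i-j).
\]

\subsection{Local coefficient matrix}
The following facts are due to \cite{KP,McN,Gao}; we quote them from \cite[Sect.~3]{Cai}. The local coefficient matrix satisfies
\[
\tau(w,\chi,\gamma+\zeta,\gamma'+\zeta')={}^w\chi(\mathbf s_\zeta)^{-1}\chi(\mathbf s_{\zeta'})\,\tau(w,\chi,\gamma,\gamma')\qquad(\zeta,\zeta'\in Y_{Q,n_0}).
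\]
When lengths add, it satisfies the cocycle relation $\tau(w_1w_2,\chi)=\tau(w_1,{}^{w_2}\chi)\tau(w_2,\chi)$. For a simple reflection it is a sum $\tau^1+\tau^2$ of terms supported on $\gamma\equiv\gamma'$ and on $\gamma\equiv s_\alpha[\gamma']$, with
\begin{equation}\label{eq:rankone}
\tau^1(s_\alpha,\chi,\gamma,\gamma)=(1-v)\frac{\chi_\alpha^{\lceil\langle\gamma,\alpha\rangle/n\rceil}}{1-\chi_\alpha},\qquad
\tau^2(s_\alpha,\chi,s_\alpha[\gamma],\gamma)=g(\langle\gamma,\alpha\rangle-1).
\end{equation}
Let $\cw_\gamma(\lam,\chi)$ be the value at $\mathbf s_\lam$ of the unramified Whittaker function of $I(\chi)$ indexed by $\gamma$, divided by the square root of the modular character. It vanishes unless $\lam$ is dominant, and then
\begin{equation}\label{eq:CS}
\cw_\gamma(\lam,\chi)=\sum_{w\in W}\ \prod_{\alpha>0,\ w\alpha>0}\sfc(\chi_\alpha)\cdot\tau(w^{-1},{}^w\chi,\gamma,w_G\lam).
\end{equation}
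This is zero unless $\gamma\in\lam+Y^{sc}+Y_{Q,n_0}$, so it suffices to treat $|\gamma|=|\lam|$. It is unchanged when $(1,\dots,1)$ is added to both $\gamma$ and $\lam$, so we may assume that $\lam$ is a partition.

\subsection{Fock space}
Let $t$ be an indeterminate and $\bk=\bc(t)$. In algebraic formulas $v$ means $t^2$; the $p$-adic case is $t=q^{-1/2}$. Let $\cf$ have $\bk$-basis $\ket\lam$ indexed by all partitions. The residue of the box in row $i$ and column $j$ is $j-i$ modulo $n$.

Let $\omega_\iota(\lam)$ be the number of addable minus the number of removable boxes of residue $\iota$. For an addable box $\square$ of residue $\iota$, let $\omega^-(\square)$ and $\omega^+(\square)$ be the same count restricted to lower and to higher rows. Thus $\omega^-+\omega^++1=\omega_\iota$. Put
\[
\sff_\iota\ket\lam=\sum_{\square\text{ addable of residue }\iota}(-t)^{\omega^-(\square)}\ket{\lam+\square}.
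\]

The spin of an $n$-ribbon is its number of rows minus one. Let $\sH_j\ket\mu=\sum t^{\mathrm{spin}(\lam/\mu)}\ket\lam$, summed over the horizontal strips $\lam/\mu$ of $j$ ribbons. Define $\sE_j$ in the same way with vertical strips, and let $\sH_j^\perp$ be the transpose of $\sH_j$. Write $\sH(z)=\sum_j\sH_jz^j$, and similarly for the others. The LLT polynomial is the generating function of semistandard ribbon tableaux,
\[
G_{\lam/\mu}(u;t)=\sum_Tt^{\mathrm{spin}(T)}u^T=\langle\mu|\sH^\perp(u_1)\cdots\sH^\perp(u_k)\ket\lam .
\]

\begin{Thm}[\cite{KMS,LLT}; see {\cite[Sects.~1--2]{Lam}}]\label{thm:fock}
The operators $\sH_j$ and $\sH_j^\perp$ commute with the $\sff_\iota$. The space $\cf$ is generated from $\ket\emptyset$ by the $\sff_\iota$ and the $\sH_j$. Moreover
\[
\sH(z)\sE(-z)=1,\qquad \sH^\perp(u)\sH(z)=\prod_{l=0}^{n-1}(1-v^luz)^{-1}\,\sH(z)\sH^\perp(u).
\]
\end{Thm}

The quantum parameter of \cite{Lam} is $-t^{-1}$. Our $\sff_\iota$ is the Chevalley generator used there, composed with the Cartan element $(-t)^{\omega_\iota-1}$.

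\section{Unramified Whittaker functions}\label{sec:whit}

\subsection{A polynomial model}
Let $z_1,\dots,z_r$ be variables and $x_i=z_i^n$. Write an element of $\bk[z^{\pm1}]$ as $V=\sum_aV_a(x)z^a$ with $a\in[0,n)^r$. For $m=a+n\zeta$ put $V[m]=x^{-\zeta}V_a$.

Let $g_t(d)=t$ if $n\nmid d$, and $g_t(d)=-v$ if $n\mid d$. With $X=x_i/x_{i+1}$ and $d=m_i-m_{i+1}$, define
\[
\tau_iz^m=-\frac{(1-v)X^{-\lfloor d/n\rfloor}}{1-X}\,z^m+g_t(d)z^{s_im}.
\]
This operator is $s_i$-semilinear over $\bk(x)$, and a direct computation gives $\tau_i^2=\sfc(X)\sfc(X^{-1})$. The $\tau_i$ satisfy the braid relations, which amount to the Yang--Baxter equation \cite{BBB}. So $\sigma_i=\sfc(X^{-1})^{-1}\tau_i$ defines a semilinear action of $W$. The associated Demazure--Lusztig operators $T_i=\sfc(X)-1+\tau_i$ are
\begin{equation}\label{eq:T}
T_iz^m=g_t(d)z^{s_im}+(1-v)z^m\cdot
\begin{cases}\sum_{0<jn<-d}X^j,&d<0,\\ -\sum_{0\le jn\le d}X^{-j},&d\ge0.\end{cases}
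\end{equation}
By Macdonald's identity \cite[Sect.~5.5]{Mac}, as in \cite{CGP},
\begin{equation}\label{eq:V}
V^m:=\sum_wT_wz^m=\sum_w\sigma_w\Big(\prod_{i<j}\sfc(x_i/x_j)\,z^m\Big)
=\sum_w\prod_{\alpha>0,\ w^{-1}\alpha>0}\sfc(x^\alpha)\,\tau_wz^m .
\end{equation}
Thus $V^m$ is a Laurent polynomial over $\bz[t]$, and it is \emph{invariant}, that is, fixed by all $\sigma_i$.

Put $m(\lam)=w_G\lam+\delta$, which is strictly increasing. If $m$ has residues $a\in[0,n)^r$, put $\kappa(m)=\prod_{i<j,\ a_i>a_j}g(a_j-a_i)/t$. Rescaling by such a factor to remove the Gauss sums is a known device; see \cite{Buc}.

\begin{Prop}\label{prop:model}
For dominant $\lam$ and $|\gamma|=|\lam|$ we have, at $t=q^{-1/2}$,
\[
\cw_\gamma(\lam,\chi)=\frac{\kappa(\gamma+\delta)}{\kappa(m(\lam))}\,V^{m(\lam)}[\gamma+\delta].
\]
\end{Prop}

\begin{proof}
Define $\tau^g_i$ like $\tau_i$, with $g$ in place of $g_t$. Since $\lceil(d+1)/n\rceil=\lfloor d/n\rfloor+1$, formula \eqref{eq:rankone} gives
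\[
(\tau^g_wz^{\gamma'+\delta})[\gamma+\delta]=\tau(w,{}^{w^{-1}}\chi,\gamma,\gamma')\qquad(|\gamma|=|\gamma'|)
\]
for simple $w$. The cocycle relation extends this to all $w$. As $\kappa(s_im)=\kappa(m)g(d)/g_t(d)$, the map $z^m\mapsto\kappa(m)z^m$ intertwines $\tau_i$ with $\tau_i^g$. Now compare \eqref{eq:CS} with \eqref{eq:V}.
\end{proof}

\begin{Lem}\label{lem:support}
Let $m$ be strictly increasing.
\begin{enumerate}
\item Every exponent occurring in $V^m$ lies in the convex hull of $Wm$ and has the same multiset of residues modulo $n$ as $m$.
\item For $m'\in Wm$, the coefficient of $z^{m'}$ in $V^m$ is $\prod_{i<j,\ m_i'>m_j'}g_t(m_j'-m_i')$.
\item The coefficient of $z_r^{m_r}$ in $V^m$ is $V^{(m_1,\dots,m_{r-1})}$, and that of $z_1^{m_1}$ is $V^{(m_2,\dots,m_r)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:T}, the exponents of $T_iz^{m'}$ lie on the segment from $m'$ to $s_im'$, and their residues are those of $m'$ up to order. This gives (1). It also shows that the monomials at the non-vertices of the hull span a space stable under all $T_i$. Modulo this space, $T_iz^{m'}\equiv g_t(m_i'-m_{i+1}')z^{s_im'}$ when $m_i'<m_{i+1}'$. This gives (2).

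For (3), write
\[
\sum_{w\in S_r}T_w=\Big(\sum_{w\in S_{r-1}}T_w\Big)(1+T_{r-1}+T_{r-1}T_{r-2}+\dots+T_{r-1}\cdots T_1).
\]
In each term of the second factor other than $1$, the operator $T_{r-1}$ is applied to monomials whose last exponent is $m_r$ and whose other exponents are smaller. By \eqref{eq:T} it lowers the last exponent. The argument for $z_1$ is symmetric.
\end{proof}

\subsection{Lowering operators}
For $c\in\bz/n$ put $h_c(a)=[a\equiv c]-[a\equiv c+1]$ and $\theta_c=[c\equiv-1]$. Define the $\bk(x)$-linear operator
\[
f_cz^m=\sum_{i:\ m_i\equiv c}(-t)^{h_c(m_1)+\dots+h_c(m_{i-1})}z^{m+e_i}.
\]

\begin{Lem}
The operator $f_c$ commutes with every $\tau_i$, hence with every $\sigma_i$ and $T_i$.
\end{Lem}

\begin{proof}
The terms of $f_c$ that change $m_j$ with $j\ne i,i+1$ commute with $\tau_i$, so we may take $r=2$. By translation and semilinearity we may assume $c=0$ and $m\in[0,n)^2$. If $0$ does not occur in $m$, both products vanish. If $m$ consists of $0$ and an entry $\ge2$, then $f_0$ replaces $0$ by $1$ and preserves the order of the entries, so the two products agree. In the remaining cases,
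\begin{gather*}
f_0\tau_1z^{(0,0)}=-\sfc(X)(z^{(1,0)}-tz^{(0,1)})=\tau_1f_0z^{(0,0)},\\
f_0\tau_1z^{(0,1)}=-\sfc(X)z^{(1,1)}=\tau_1f_0z^{(0,1)},\qquad
f_0\tau_1z^{(1,0)}=t^{-1}\sfc(X)z^{(1,1)}=\tau_1f_0z^{(1,0)}.\qedhere
\end{gather*}
\end{proof}

Define $\Phi:\cf\to\bk[z]$ by $\Phi\ket\lam=V^{m(\lam)}$ if $\lam$ has at most $r$ parts, and $\Phi\ket\lam=0$ otherwise.

\begin{Lem}\label{lem:equiv}
Let $\iota=c-r+1$. If $\lam$ has at most $r$ parts, then $\sum_ih_c(m(\lam)_i)=\omega_\iota(\lam)-\theta_c$. Moreover, for a formal variable $\xi$,
\[
\Phi\,\sff_\iota=(-t)^{\theta_c}f_c\,\Phi,\qquad \Phi\,\sE(\xi)=\prod_i(1+x_i\xi)\,\Phi,\qquad\Phi\,\sH(\xi)=\prod_i(1-x_i\xi)^{-1}\,\Phi .
\]
\end{Lem}

\begin{proof}
The operator $\sum_wT_w$ is right divisible by $1+T_i$. So \eqref{eq:T} gives
\begin{equation}\label{eq:straight}
V^m=0\ \text{ if }m_i=m_{i+1},\qquad V^m=tV^{s_im}\ \text{ if }0<m_i-m_{i+1}<n.
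\end{equation}
Both sides of each identity kill partitions with more than $r$ parts. For any other $\lam$, the set of beads $B=\{\lam_i+r-i:i\ge1\}$ consists of the entries of $m(\lam)$ and the negative integers.

Adding a box of residue $\iota$ moves a bead $p\equiv c$ to a vacant position $p+1$. The number $\omega_\iota(\lam)$ is the sum of $[p'\in B]-[p'+1\in B]$ over $p'\equiv c$, and $\omega^-(\square)$ is the part of this sum with $p'<p$. Discarding the negative beads lowers both sums by $\theta_c$. This proves the first assertion. Since $f_c$ commutes with $\sum_wT_w$, it also proves the identity for $\sff_\iota$, by \eqref{eq:straight}.

A vertical strip of $j$ ribbons is obtained by moving $j$ distinct beads forward by $n$. Its spin is the number of pairs of a moved bead $p$ and an unmoved bead in $(p,p+n)$. Symmetric polynomials in $x$ commute with the $T_i$. Hence the $j$-th elementary symmetric polynomial times $V^m$ is $\sum_{|J|=j}V^{m+n\sum_{i\in J}e_i}$. Sorting each term by \eqref{eq:straight} gives the identity for $\sE$. The identity for $\sH$ follows from Theorem \ref{thm:fock}.
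\end{proof}

\section{Relative theta representations}\label{sec:theta}

Everything in this section holds both for indeterminate $t$ and for $t=q^{-1/2}$.

\subsection{Specialization}
Let $\br=(r_1,\dots,r_k)$ be a composition of $r$; we allow zero parts. The character $\chi$ is anti-exceptional for $M$ if $x_i/x_{i+1}=q$ inside each block. The spherical vector of $I(\chi)$ then lies in the relative theta representation. We write the $j$-th block of $x$ as
\begin{equation}\label{eq:point}
(u_j,vu_j,\dots,v^{r_j-1}u_j)=(t^{1-r_j}y_j,t^{3-r_j}y_j,\dots,t^{r_j-1}y_j).
\end{equation}

Let $V$ be an invariant Laurent polynomial. Written out, $\sigma_iV=V$ says
\begin{equation}\label{eq:exchange}
(1-vX)V_a(s_ix)=
\begin{cases}(X-v)V_a(x),&a_i=a_{i+1},\\
(1-v)X^{[a_i>a_{i+1}]}V_a(x)+t(1-X)V_{s_ia}(x),&a_i\neq a_{i+1}.\end{cases}
\end{equation}
Take $X=v^{-1}$. We find that, at the point \eqref{eq:point}, $V_a=0$ unless the entries of $a$ in each block are distinct. We also find that $V_{s_ia}=tV_a$ if $i,i+1$ lie in one block and $a_i<a_{i+1}$. In particular all $V_a$ vanish if some $r_j>n$.

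From now on $0\le r_j\le n$. Let $\bS=(S_1,\dots,S_k)$ with $S_j\subset[0,n)=\bz/n$ and $|S_j|=r_j$. Write $V_\bS(y)$ for the value at \eqref{eq:point} of $V_a$, where the $j$-th block of $a$ lists $S_j$ in increasing order.

Let $M_\br$ be the free $\bk[y^{\pm1}]$-module with basis $\ket\bS$. The \emph{specialization} of $V$ is $\sum_\bS V_\bS\ket\bS\in M_\br$. With $h_c(S)=\sum_{a\in S}h_c(a)$, define
\begin{equation}\label{eq:fused}
f_c\ket\bS=\sum_{j:\ h_c(S_j)=1}(-t)^{h_c(S_1)+\dots+h_c(S_{j-1})}\,y_j^{\theta_c}\,\ket{S_1,\dots,(S_j\setminus\{c\})\cup\{c+1\},\dots,S_k}.
\end{equation}
Call $m'\in\bz^r$ \emph{narrow} if each of its blocks is strictly increasing, with last entry minus first entry less than $n$.

\begin{Lem}\label{lem:fusion}
Let $V$ be invariant.
\begin{enumerate}
\item Specialization commutes with $f_c$.
\item Let $m'$ be narrow, with sets of residues $\bS$. Let $D_j$ be the sum of $\lfloor m_i'/n\rfloor$ over the $j$-th block. At \eqref{eq:point} we have $V[m']=y^{-D}V_\bS$, and $V[wm']=t^{\ell(w)}V[m']$ for $w\in W(M)$.
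\item Let $m$ be strictly increasing. Suppose that $m'\in Wm$ is narrow and that each of its blocks is a run of consecutive entries of $m$. Order the nonempty blocks by the size of their entries. Then $V^m[m']$ at \eqref{eq:point} is a polynomial in the ratios of each $y_j$ to the next one in this order. Its constant term is the coefficient of $z^{m'}$ in $V^m$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Consider $(f_cV)_a$ for $a$ increasing in each block. It is a sum of terms in which an entry $c+1$ of $a$ is replaced by $c$. Such a term vanishes if $c$ already occurs in that block. Otherwise the earlier entries of the block have $h_c=0$. If $c\ne n-1$, the block remains increasing. If $c=n-1$, the entry is the first of its block, so we get the factor $x_i=t^{1-r_j}y_j$ and $r_j-1$ inversions. Together these give $y_j$.

(2) In the $j$-th block, $\lfloor m_i'/n\rfloor$ is constant except that it may be larger by one on the last $p$ entries. The residues then have $p(r_j-p)$ inversions. The product of the last $p$ of the $x_i$ is $t^{p(r_j-p)}y_j^p$, and the product of all of them is $y_j^{r_j}$. The powers of $t$ cancel, which proves the first formula.

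For the second, exchange two adjacent entries of a block whose difference satisfies $0<m'_{i+1}-m'_i<n$. This multiplies $V[m']$ by $t$ if their residues increase, and by $t^{-1}X^{-1}=t$ if they decrease.

(3) Let $z^{m''}$ occur in $V^m$, with $m''\equiv m'$ modulo $n$. By Lemma \ref{lem:support}, for each $p$ the sum of $m''$ over the $p$ highest blocks is at most that of $m'$. This gives polynomiality. If equality holds for every $p$, then $m''$ lies in the convex hull of $W(M)m'$. Each $m_i''$ then lies between the extreme entries of its block of $m'$, so $m''=m'$ by narrowness.
\end{proof}

Let $A_j\subset\bz/n$ be the set of residues of the $j$-th block of $\delta$. Put
\[
\mathbf A=(A_1,\dots,A_k),\qquad \nu_{ij}=|A_i\cap A_j|,\qquad D_j(\br)=\sum_{i<j}\nu_{ij}.
\]
Let $P_\br$ be the value of $V^\delta[\delta]$ at \eqref{eq:point}. Proposition \ref{prop:model} and Lemma \ref{lem:fusion}(2) give
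\begin{equation}\label{eq:WP}
\cw_{w[0]}(0,\chi)=g(w,0)P_\br\quad(w\in W(M)),\qquad V^\delta_{\mathbf A}=y^{D(\br)}P_\br .
\end{equation}

\begin{Lem}\label{lem:P}
\leavevmode
\begin{enumerate}
\item $P_\br$ is a polynomial in the $u_j/u_{j+1}$ with constant term $1$.
\item $y^{D(\br)}P_\br$ is a homogeneous polynomial of degree $\sum_{i<j}\nu_{ij}$. Its degree in $y_j$ is at most $\sum_{i\ne j}\nu_{ij}$.
\item Setting $u_1/u_2=0$ gives $P_{(r_2,\dots,r_k)}$, and setting $u_{k-1}/u_k=0$ gives $P_{(r_1,\dots,r_{k-1})}$.
\item If $r_j+r_{j+1}\le n$, setting $u_{j+1}=v^{r_j}u_j$ gives $P_{\br'}$, where $\br'$ is obtained by merging these two parts.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is Lemma \ref{lem:fusion}(3), and (4) is immediate from the definition.

All exponents in $V^\delta$ lie in $[0,r)$. So the degree of $V^\delta_a$ in $x_i$ is less than the number of elements of $[0,r)$ congruent to $a_i$. With Lemma \ref{lem:support}(1), this gives (2).

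As in the proof of Lemma \ref{lem:fusion}(3), the monomials that survive in (3) are those whose first, respectively last, block of exponents agrees with that of $\delta$. Now apply Lemma \ref{lem:support}(3) repeatedly.
\end{proof}

\subsection{Vanishing}
We write $V(x)=0$ if all $V_a$ vanish at $x$. Replacing $x$ by $s_ix$ in \eqref{eq:exchange} shows, for invariant $V$, that
\begin{equation}\label{eq:move}
x_i/x_{i+1}\ne v\ \text{ and }\ V(s_ix)=0\quad\Longrightarrow\quad V(x)=0.
\end{equation}

\begin{Lem}[Wheel condition]\label{lem:wheel}
If $V$ is invariant and $x_{i_l}=v^lx_{i_0}$ for some $i_0<i_1<\dots<i_n$, then $V(x)=0$.
\end{Lem}

\begin{proof}
We may assume that the other coordinates are generic. By \eqref{eq:move} we may move them so that the $n+1$ given coordinates become adjacent. These then form a block of length $n+1$.
\end{proof}

Put $\bS^0=([0,r_1),\dots,[0,r_k))$ and $N_c=\#\{j:r_j>c\}$ for $0\le c<n$. Define
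\[
\Delta_\br=\prod_{i<j}\ \prod_{l=1}^{\min(r_i,r_j)}\big(y_j-t^{|r_i-r_j|+2l}y_i\big).
\]

\begin{Lem}\label{lem:extremal}
Let $V\in\bk[z]$ be invariant, and suppose that every monomial of $V$ has exactly $N_c$ exponents congruent to $c$, for each $c$. Then the specialization of $V$ lies in $\bk[y]\,\Delta_\br\ket{\bS^0}$.
\end{Lem}

\begin{proof}
We have $\sum_{c<\rho}N_c=\sum_j\min(r_j,\rho)$ for $\rho\le n$. So $V_\bS\ne0$ forces $|S_j\cap[0,\rho)|=\min(r_j,\rho)$ for all $j$ and $\rho$, that is, $\bS=\bS^0$.

The factors of $\Delta_\br$ define the hyperplanes $u_j=v^lu_i$ with $i<j$ and $(r_i-r_j)_+<l\le r_i$. Take a generic point of one of them. Move block $j$ to the left until it directly follows block $i$. Then move its entries $v^pu_i$ with $p\ge r_i$ to the left of its entries with $p<r_i$. By \eqref{eq:move}, it suffices to show that $V$ vanishes at the resulting point.

That point has the form \eqref{eq:point} for a composition $\br'$ in which $r_i,r_j$ are replaced by $l+r_j,\ r_i-l$. For $\rho=\max(r_i,r_j)$ we have $\sum_p\min(r_p',\rho)<\sum_{c<\rho}N_c$. So every $a$ that occurs in $V$ repeats an entry in some block of $\br'$, and $V$ vanishes there.
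\end{proof}

\section{A duality}\label{sec:duality}

In this section $t$ is an indeterminate. Write $\Phi_\br:\cf\to M_\br$ for $\Phi$ followed by specialization.

\subsection{A uniqueness statement}
Call $\xi\in M_\br$ a \emph{$b$-vacuum} if $f_c\xi=0$ for all $c\ne b$ and $f_b^2\xi=0$. By Lemma \ref{lem:equiv}, $\Phi_\br\ket\emptyset$ is an $(r-1)$-vacuum. Conditions of this kind describe $q$-vertex operators \cite{DJO}; we give a direct proof of what we need.

\begin{Lem}\label{lem:unique}
Any two $b$-vacua are linearly dependent over $\bk(y)$.
\end{Lem}

\begin{proof}
Let $\bS^b$ be the tuple of consecutive arcs of lengths $r_1,\dots,r_k$ whose last element is $b$. It suffices to show that a nonzero $b$-vacuum $\xi$ has nonzero $\bS^b$-component, since a suitable combination of two vacua has this component zero. We use induction on $k$, the case $k=0$ being trivial. If $r_k\in\{0,n\}$, apply the induction hypothesis to a nonzero coefficient of a power of $y_k$.

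Otherwise write $\xi=\sum_\beta\xi_\beta\otimes\beta$, where $\beta=y_k^d\ket S$ and $\xi_\beta\in M_{(r_1,\dots,r_{k-1})}$. Give $\beta$ the degree $nd+\sum_{a\in S}a$. We have $f_c=f_c\otimes1+K_c\otimes f_c$, where $K_c$ is the diagonal operator $(-t)^{\sum_jh_c(S_j)}$ and $f_cK_c=vK_cf_c$. On the last factor, $f_c$ raises the degree by one, has square zero, and is injective on the $\beta$ that it does not kill.

Choose $\beta$ of maximal degree with $\xi_\beta\ne0$. If $c\ne b$ and $f_c\beta\ne0$, the coefficient of $f_c\beta$ in $f_c\xi$ would be $K_c\xi_\beta\neq0$. Hence $h_c(S)=1$ only for $c=b$, so $S$ is the arc ending at $b$. Put $b'=b-r_k$. Then $\beta$ is in the image of $f_c$ only for $c=b'$, say $\beta=f_{b'}\beta'$. We compare coefficients.
\begin{itemize}
\item For $c\ne b,b'$, the coefficient of $\beta$ in $f_c\xi=0$ gives $f_c\xi_\beta=0$.
\item The coefficient of $f_b\beta$ in $f_b^2\xi=0$ gives $(1+v)K_bf_b\xi_\beta=0$.
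\item The coefficients of $\beta$ and $\beta'$ in $f_{b'}\xi=0$ give $f_{b'}\xi_\beta=-K_{b'}\xi_{\beta'}$ and $f_{b'}\xi_{\beta'}=0$. Hence $f_{b'}^2\xi_\beta=0$.
\end{itemize}
Thus $\xi_\beta$ is a nonzero $b'$-vacuum, and the induction hypothesis applies to it.
\end{proof}

\subsection{Passing to complements}
Put
\[
r_j^*=n-r_j,\qquad r^*=kn-r,\qquad S^*=\{n-1-a:a\notin S\},\qquad c^*=n-2-c.
\]
Then $h_{c^*}(S^*)=h_c(S)$ and $\theta_{c^*}=\theta_c$. By \eqref{eq:fused}, the map $\ket\bS\mapsto\ket{\bS^*}$ identifies $M_\br$ with $M_{\br^*}$, with the same variables $y$, and carries $f_c$ to $f_{c^*}$. It carries $\mathbf A$ and $\bS^0$ to the corresponding tuples for $\br^*$, and $(r-1)^*\equiv r^*-1$. So $\Phi_{\br^*}\ket\emptyset$ is a second $(r-1)$-vacuum in $M_\br$.

To treat all partitions we need a variant. Define $\check\Phi:\cf\to M_\br$ by
\begin{equation}\label{eq:check}
(\check\Phi\ket\mu)_\bS=V^{m(\mu')}_{(S_k^*,\dots,S_1^*)}(-ty_k,\dots,-ty_1;\,t^{-1}).
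\end{equation}
Here $\mu'$ is the conjugate partition. The right side is formed in rank $r^*$, for the composition $(r_k^*,\dots,r_1^*)$, with $t^{-1}$ in place of $t$. It is zero if $\mu_1>r^*$.

\begin{Lem}\label{lem:check}
With $\iota=c-r+1$,
\[
\check\Phi\,\sff_\iota=(-t)^{\theta_c}f_c\,\check\Phi,\qquad
\check\Phi\,\sH(z)=\prod_j\prod_{l=r_j}^{n-1}(1-v^lu_jz)\,\check\Phi .
\]
\end{Lem}

\begin{proof}
Let $f'$ be the operator $f_{c^*}$ for the data in \eqref{eq:check}, transported to $M_\br$. It is given by \eqref{eq:fused} with the $j$-th coefficient replaced by $(-t)^{-\sum_{i>j}h_c(S_i)}(-ty_j)^{\theta_c}$. Hence
\[
f'\ket\bS=(-t)^{1-h+\theta_c}f_c\ket\bS,\qquad h=\sum_ih_c(S_i).
\]
Conjugation of partitions negates residues and exchanges lower and higher rows, and $c^*-r^*+1\equiv-\iota$. So Lemma \ref{lem:equiv} shows that $h=\omega_\iota(\mu)-\theta_c$ on $\check\Phi\ket\mu$, and that
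\[
(-t)^{-\theta_c}f'\check\Phi\ket\mu=\sum_\square(-t)^{-\omega^+(\square)}\check\Phi\ket{\mu+\square}
=(-t)^{1-\omega_\iota(\mu)}\check\Phi\,\sff_\iota\ket\mu .
\]
This gives the first identity.

Conjugation turns a horizontal strip of $j$ ribbons with spin $s$ into a vertical strip with spin $(n-1)j-s$. So Lemma \ref{lem:equiv} gives $\check\Phi\sH(z)=\prod(1+t^{n-1}x'z)\check\Phi$, where $x'$ runs over the coordinates of the point used in \eqref{eq:check}. For the block of length $r_j^*$, the numbers $-t^{n-1}x'$ are $v^lu_j$ with $r_j\le l<n$.
\end{proof}

\begin{Prop}\label{prop:duality}
Let $e=\sum_{i<j}r_i^*r_j^*$. In $M_\br\otimes\bk(y)$ we have
\[
\frac{\Phi_\br\ket\emptyset}{\Delta_\br}=\frac{\Phi_{\br^*}\ket\emptyset}{\Delta_{\br^*}}=t^e\,\frac{\check\Phi\ket\emptyset}{\Delta_{\br^*}}.
\]
\end{Prop}

\begin{proof}
Let $\xi=\Phi_\br\ket\emptyset$, which is nonzero by Lemma \ref{lem:P}. Let $\xi'$ be either of the other two numerators. It is an $(r-1)$-vacuum, and it is nonzero by Lemma \ref{lem:fusion}(3). So $\xi'=\phi\xi$ with $0\ne\phi\in\bk(y)$, by Lemma \ref{lem:unique}. The function $\phi$ is homogeneous of degree
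\begin{equation}\label{eq:deg}
\sum_{i<j}\big(|A_i^*\cap A_j^*|-|A_i\cap A_j|\big)=\sum_{i<j}(n-r_i-r_j)=\deg\Delta_{\br^*}-\deg\Delta_\br .
\end{equation}

Let $m$ list the set $\{c+ln:0\le c<n,\ 0\le l<N_c\}$ in increasing order. The components of $V^m$ are homogeneous of degree $\sum_c\binom{N_c}2=\deg\Delta_\br$. By Lemma \ref{lem:extremal}, the specialization of $V^m$ is a scalar times $\Delta_\br\ket{\bS^0}$. The scalar is nonzero. To see this, number the blocks $0,1,\dots$ by decreasing length, give the block numbered $p$ the entries $pn+[0,r_j)$, and apply Lemma \ref{lem:fusion}(3).

Now $m=m(\lam)$ for an $n$-core $\lam$. Every $n$-core is obtained from $\emptyset$ by repeatedly adding all the addable boxes of one residue. If there are $p$ such boxes, then $\sff_\iota^p$ performs this step with a coefficient that is a sum of $p!$ powers of $-t$, and so is nonzero. By Lemma \ref{lem:equiv}, there is therefore a word $f$ in the $f_c$ with $f\xi\in\bk^\times\Delta_\br\ket{\bS^0}$. Hence $f\xi'\in\bk^\times\phi\,\Delta_\br\ket{\bS^0}$.

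On the other hand, by Lemmas \ref{lem:fusion}(1) and \ref{lem:check}, $f\xi'$ is the specialization of an invariant polynomial in $r^*$ variables whose monomials all have the same multiset of residues. As $f\xi'$ is a nonzero multiple of $\ket{\bS^0}$, this multiset is the one required in Lemma \ref{lem:extremal} for $\br^*$. So $\Delta_{\br^*}$ divides the polynomial $\phi\Delta_\br$. In the case of $\check\Phi$ we use that reversing the blocks, inverting $t$ and rescaling $y$ changes $\Delta_{\br^*}$ only by a scalar. By \eqref{eq:deg}, $\phi$ is a scalar times $\Delta_{\br^*}/\Delta_\br$.

To find the scalar, compare the leading coefficients of the $\mathbf A$-components in the lexicographic order with $y_k>\dots>y_1$. The leading coefficients of $\Delta_\br$, $\Delta_{\br^*}$, $\xi_{\mathbf A}$ and $(\Phi_{\br^*}\ket\emptyset)_{\mathbf A}$ are all $1$. For $\check\Phi\ket\emptyset$, apply Lemma \ref{lem:fusion}(3) to the vector $m'$ obtained from $(0,\dots,r^*-1)$ by reversing the order of the blocks. It has $e$ inversions, of which $D=|D(\br^*)|$ are between congruent entries. By Lemma \ref{lem:support}(2), the leading coefficient is $t^{-(e-D)}(-t^{-2})^D(-t)^D=t^{-e}$.
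\end{proof}

\section{Main results}\label{sec:main}

\subsection{Statement}
Let $0\le r_j\le n$ and let $\chi$ be as in \eqref{eq:point}. Recall from \eqref{eq:WP} that $\cw_{w[0]}(0,\chi)=g(w,0)P_\br$ for $w\in W(M)$. Put
\[
\Pi_\br=\prod_{i<j}\ \prod_{l=n-r_j+1}^{r_i}(1-v^lu_i/u_j),\qquad
\Omega_\br=\prod_{i<j}\Omega_{ij},\qquad
\Omega_{ij}=\prod_{l=n-r_j+1}^{n-r_j+\nu_{ij}}(1-v^lu_i/u_j).
\]
We say that $P_\br$ \emph{splits} if it is a product of factors $1-\beta u_i/u_j$ with $i<j$ and $\beta\in\bc$. Let $\br^\circ$ be $\br$ with all parts equal to $0$ or $n$ deleted.

\begin{Def}\label{def:adm}
A composition $\br$ is \emph{small} if $\sum_jr_j\le n$, \emph{large} if $\sum_j(n-r_j)\le n$, and \emph{extreme} if it is small or large. It is \emph{admissible} if it is extreme or one of the following holds:
\begin{enumerate}
\item[(i)] $(r_2,\dots,r_k)$ or $(r_1,\dots,r_{k-1})$ is extreme;
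\item[(ii)] for some $p$, one of $(r_1,\dots,r_p)$ and $(r_p,\dots,r_k)$ is small and the other is large.
\end{enumerate}
\end{Def}

Compositions with two parts are extreme, so those with three parts are admissible.

\begin{Thm}\label{thm:main}
Let $t=q^{-1/2}$.
\begin{enumerate}
\item $\Pi_\br$ divides $P_\br$, and the quotient $C_\br=P_\br/\Pi_\br$ satisfies $C_\br(y)=C_{\br^*}(y)$.
\item $P_\br$ splits if and only if $\br^\circ$ is admissible, and then $P_\br=\Omega_\br$.
\item $P_\br=\Pi_\br$ if and only if $\br^\circ$ is extreme.
\end{enumerate}
\end{Thm}

\begin{Ex}
Suppose that $r_j\ge 1$ and $r_i+r_j>n$ for all $i,j$, as in \cite{Cai}. Then \eqref{eq:cai} holds exactly when $\sum_j(n-r_j)\le n$. If moreover all $r_j<n$ and $\sum_j(n-r_j)=n+1$, then $\br$ is admissible and
\[
P_\br=(1-q^{-r_1-1}u_1/u_k)\,\Pi_\br.
\]
This covers $n=3$, $\br=(2,2,2,2)$. For $n=3$ the composition $(2,2,2,2,2)$ is not admissible.
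\end{Ex}

By Proposition \ref{prop:model}, every $\cw_\gamma(\lam,\chi)$ is zero or an explicit multiple of some $V^{m(\lam)}_\bS$. So the next theorem concerns all functionals and all torus elements. It replaces rank $r$ by rank $kn-r$, so one of the two sides always has rank at most $kn/2$.

\begin{Thm}\label{thm:torus}
For every partition $\lam$ with at most $r$ parts and every $\bS$,
\[
\frac{V^{m(\lam)}_\bS(y;t)}{\Delta_\br(y)}=\frac{t^{\sum_{i<j}r_i^*r_j^*}}{\Delta_{\br^*}(y)}
\sum_{\mu\subset\lam,\ \mu_1\le r^*}G_{\lam/\mu}(u;t)\;V^{m(\mu')}_{(S_k^*,\dots,S_1^*)}(-ty_k,\dots,-ty_1;t^{-1}).
\]
\end{Thm}

Here $t\mapsto t^{-1}$ is a formal substitution in the polynomials \eqref{eq:V}. For Suzuki's representation the sum has a single term, and we obtain a Casselman--Shalika formula.

\begin{Cor}\label{cor:LLT}
Let $\br=(n,\dots,n)$, and let $\lam$ be a partition with at most $r$ parts. If the $n$-core of $\lam$ is nonempty, then $\cw_\gamma(\lam,\chi)=0$ for all $\gamma$. Otherwise, for any $\zeta\in Y$ with $n|\zeta|=|\lam|$,
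\[
x^\zeta\,\cw_{n\zeta}(\lam,\chi)=\frac{\kappa(\delta)}{\kappa(m(\lam))}\;G_\lam(u_1,\dots,u_k;q^{-1/2})\prod_{i<j}\prod_{l=1}^n(1-q^{-l}u_i/u_j).
\]
\end{Cor}

If $nY\subset Y_{Q,n_0}$ and we choose $x_i=\chi(\mathbf s_{ne_i})$, the left side is $\cw_0(\lam,\chi)$. For $\lam=(nl,0,\dots,0)$, the polynomial $G_\lam$ is the complete symmetric polynomial of degree $l$, which is the case treated in \cite{Kap}.

\subsection{Proof of Theorem \ref{thm:main}: the duality}
For each pair $i<j$, cancel the common factors of $\Delta_\br$ and $\Delta_{\br^*}$. Since $v^lu_i/u_j=t^{2l+r_j-r_i}y_i/y_j$, the result is
\[
\frac{\Delta_\br}{\Delta_{\br^*}}=\prod_{i<j}y_j^{r_i+r_j-n}\cdot\frac{\Pi_\br}{\Pi_{\br^*}}=\frac{y^{D(\br)}\Pi_\br}{y^{D(\br^*)}\Pi_{\br^*}}.
\]
The $\mathbf A$-component of Proposition \ref{prop:duality} now gives $P_\br\Pi_{\br^*}=P_{\br^*}\Pi_\br$. We may set $t=q^{-1/2}$ in this identity. A pair $i<j$ contributes factors to at most one of $\Pi_\br$ and $\Pi_{\br^*}$, so these are coprime. This proves (1).

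Put
\[
\epsilon_{ij}=\nu_{ij}-(r_i+r_j-n)_+=\min(|A_i\cap A_j|,|A_i^*\cap A_j^*|).
\]
Then
\[
\Omega_\br/\Pi_\br=\prod_{i<j}\prod_{l=1}^{\epsilon_{ij}}\big(1-t^{\,n+|r_i+r_j-n|+2l}\,y_i/y_j\big).
\]
Both this quotient and $C_\br$ are unchanged when $\br$ is replaced by $\br^*$ and when zero parts are deleted. Hence both are unchanged when parts equal to $n$ are deleted. For the rest of the proof we may therefore assume $0<r_j<n$, and we may replace $\br$ by $\br^*$ at will.

\subsection{Proof of Theorem \ref{thm:main}: the admissible case}
By Lemma \ref{lem:P}(1) and (2), to prove $P_\br=\Omega_\br$ it suffices to show that $P_\br$ vanishes on the zero set of each factor of $\Omega_\br$. If $\br$ is small, both sides are $1$. By duality this settles the extreme case.

Suppose that (i) holds, and first that $r-r_1\le n<r$. By Lemma \ref{lem:P}(4), $P_\br$ is a specialization of $P=P_{(r_1,1,\dots,1)}$. The residues $r_1,\dots,n-1$ occur only once in $\delta$. So $P$ is independent of $x_i$ for $r_1<i\le n$, by Lemma \ref{lem:P}(2). Setting $x_i=v^{i-1}x_1$ for these $i$, Lemma \ref{lem:wheel} shows that $P$ vanishes when $x_j=v^nx_1$ for some $j>n$. The degree in Lemma \ref{lem:P}(2) is $r-n$, so
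\[
P=\prod_{j>n}(1-v^nx_1/x_j).
\]
The indices greater than $n$ in the $j$-th block of $\br$ are its last $\nu_{1j}$ indices, and all other $\nu_{ij}$ vanish. Hence $P$ specializes to $\Omega_\br$.

If instead $r-r_k\le n<r$, the same argument gives $P_{(1,\dots,1,r_k)}=\prod_{i\le r-n}(1-v^nx_i/x_r)$, which again specializes to $\Omega_\br$. The other cases of (i) are dual to these two.

Suppose that (ii) holds. By duality we may assume that $(r_1,\dots,r_p)$ is small and $(r_p,\dots,r_k)$ is large. Then $A_1,\dots,A_p$ are pairwise disjoint, and so are the complements of $A_p,\dots,A_k$. Thus $\epsilon_{ij}=0$ unless $i<p<j$, in which case $A_i\subset A_j$ and $\nu_{ij}=r_i$. In particular $P_\br$ and $\Pi_\br$ account for the same degree in $y_p$ in Lemma \ref{lem:P}(2), and $C_\br$ is independent of $u_p$.

It remains to show that $C_\br$ vanishes when $u_j=v^lu_i$, where $i<p<j$ and
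\[
\max(r_i,r_j^*)<l\le r_i+r_j^*.
\]
Set $u_p=v^{r_i}u_i$ and keep the other variables generic. The three blocks consist of the numbers $v^du_i$ with $d$ in $[0,r_i)$, $[r_i,r_i+r_p)$ and $[l,l+r_j)$. Since $l\le r_i+r_p\le n<l+r_j$, Lemma \ref{lem:wheel} gives $P_\br=0$. But $\Pi_\br\ne0$ there. Indeed, the pair $(i,p)$ contributes no factor, the pair $(p,j)$ has $l-r_i\le r_j^*$, and the pair $(i,j)$ has $l>r_i$. So $C_\br=0$, as required.

\subsection{Proof of Theorem \ref{thm:main}: the converse}
We begin with four blocks.

\begin{Lem}\label{lem:four}
Let $k=4$ and $0<r_j<n$. If neither $(r_1,r_2,r_3)$ nor $(r_2,r_3,r_4)$ is extreme, then $P_\br$ does not split.
\end{Lem}

\begin{proof}
By duality we may assume $r\le2n$. Put $\rho=r_2+r_3$, so that $r_1+\rho>n$ and $r_4+\rho>n$. Then $A_1=[0,r_1)$ and $A_4=[r_1+\rho-n,r-n)$. Hence $\nu_{14}=(n-\rho)_+<\min(r_1,r_4)$.

Suppose that $P_\br$ splits. Lemma \ref{lem:P}(3) and the case of three blocks determine all its factors except those in $u_1/u_4$. Thus
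\[
P_\br=L(u_1/u_4)\prod_{(i,j)\ne(1,4)}\Omega_{ij},
\]
and $\deg L\le\nu_{14}$ by Lemma \ref{lem:P}(2). We exhibit $\nu_{14}+1$ roots of $L$.

Fix $1\le b\le\nu_{14}+1$ and put $l=n+b-r_4$. We choose the point so that the $j$-th block consists of the $v^d$ with $d$ in an interval $I_j$. Take $I_1=[0,r_1)$ and $I_4=[l,n+b)$. The gap $[r_1,l)$, which may be empty, lies in $[b,n)$. It has length less than $\rho$, because $l-r_1=\rho+b-(r-n)$ and $r-n>r_1\ge b$. The interval $[b,n)$ has length at least $\min(\rho,n)-1\ge\max(r_2,r_3)$. So we can choose $I_2,I_3\subset[b,n)$ such that the gap consists of a part of $I_2$ followed by a part of $I_3$.

By Lemma \ref{lem:wheel}, $P_\br=0$ at this point. Now $\Omega_{ij}$ can vanish only if $\max I_j-\min I_i\ge n$. Since $I_1,I_2,I_3\subset[0,n)$ and $I_2,I_3,I_4\subset[b,n+b)$, this does not happen for $(i,j)\ne(1,4)$. Hence $L(v^{-l})=0$ for $\nu_{14}+1$ values of $l$, a contradiction.
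\end{proof}

Now let $\br$ be inadmissible. The property that $P_\br$ splits is preserved by duality. By Lemma \ref{lem:P}, it is also preserved by passing to a string of consecutive parts and by merging adjacent parts of sum at most $n$. So it suffices to reach the situation of Lemma \ref{lem:four} by these operations.

Call a string of consecutive parts \emph{bad} if it is not extreme. A bad string has at least three parts, and any string containing a bad one is bad. Three parts form a bad string exactly when their sum lies strictly between $n$ and $2n$. Since (i) fails, $(r_1,\dots,r_{k-1})$ and $(r_2,\dots,r_k)$ are bad.

\emph{Case 1: there are at least two minimal bad strings.} Pass to a shortest string containing two of them. Then $(r_1,\dots,r_{k-1})$ and $(r_2,\dots,r_k)$ are still bad, $k\ge4$, and $(r_2,\dots,r_{k-1})$ is extreme. By duality we may assume that it is small. Merge it into two nonempty parts. Both resulting triples have sum strictly between $n$ and $2n$, so Lemma \ref{lem:four} applies.

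\emph{Case 2: there is a unique minimal bad string $(r_i,\dots,r_j)$.} Then $1<i$ and $j<k$. Put $p=i+1$, so that $p<j$. The strings $(r_1,\dots,r_p)$ and $(r_p,\dots,r_k)$ are extreme. Since (ii) fails, we may assume by duality that both are small. Then
\[
(r_1,\ r_2+\dots+r_p,\ r_{p+1}+\dots+r_{k-1},\ r_k)
\]
has all its parts strictly between $0$ and $n$, and its sum is less than $2n$. Both of its triples have sum greater than $n$, so Lemma \ref{lem:four} applies. This proves (2).

For (3), note that by (2) and Lemma \ref{lem:P} we have $P_\br=\Pi_\br$ if and only if all $\epsilon_{ij}$ vanish. This means that any two of the arcs are disjoint or cover $\bz/n$, which is true if $\br$ is extreme.

Conversely, assume that all $\epsilon_{ij}$ vanish and that $\br$ is not small. Then two arcs $A_i,A_j$ meet, so they cover $\bz/n$. Any third arc meets one of them and so contains its complement. It therefore meets the other one as well, and contains both complements. Consequently any two arcs meet, and so any two arcs cover $\bz/n$. Their complements are then pairwise disjoint, which means that $\br$ is large. \qed

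\subsection{Proof of Theorem \ref{thm:torus}}
With $e$ as in Proposition \ref{prop:duality}, consider the map
\[
\Psi=t^e\,\frac{\Delta_\br}{\Delta_{\br^*}}\;\check\Phi\;\sH^\perp(u_1)\cdots\sH^\perp(u_k).
\]
By that proposition, $\Psi\ket\emptyset=\Phi_\br\ket\emptyset$. By Theorem \ref{thm:fock} and Lemma \ref{lem:check},
\[
\Psi\,\sff_{c-r+1}=(-t)^{\theta_c}f_c\,\Psi,\qquad
\Psi\,\sH(z)=\prod_j\prod_{l=0}^{r_j-1}(1-v^lu_jz)^{-1}\,\Psi .
\]
The map $\Phi_\br$ satisfies the same identities, by Lemmas \ref{lem:equiv} and \ref{lem:fusion}(1). Since the $\sff_\iota$ and $\sH_j$ generate $\cf$ from $\ket\emptyset$, we conclude that $\Psi=\Phi_\br$. Evaluating on $\ket\lam$ gives the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor:LLT}]
Here $r^*=0$ and $\mathbf A$ is the only tuple $\bS$. So Theorem \ref{thm:torus} reads $V^{m(\lam)}_{\mathbf A}=\Delta_\br\,G_{\lam/\emptyset}(u;t)$, which is zero if the $n$-core of $\lam$ is nonempty. Moreover $\Delta_\br=y^{D(\br)}\Pi_\br$. By Lemma \ref{lem:fusion}(2),
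\[
V^{m(\lam)}[\delta+n\zeta]=x^{-\zeta}\,\Pi_\br\,G_{\lam}(u;t).
\]
Now apply Proposition \ref{prop:model}, noting that $\kappa(\delta+n\zeta)=\kappa(\delta)$.
\end{proof}

\begin{thebibliography}{BBBG}

\bibitem[BBB]{BBB} B. Brubaker, V. Buciumas and D. Bump, \emph{A Yang--Baxter equation for metaplectic ice}, Commun. Number Theory Phys. 13 (2019).

\bibitem[BBBG]{BBBG} B. Brubaker, V. Buciumas, D. Bump and H. P. A. Gustafsson, \emph{Vertex operators, solvable lattice models and metaplectic Whittaker functions}, arXiv:1806.07776.

\bibitem[Buc]{Buc} V. Buciumas, \emph{Quantum and $\imath$quantum dualities for metaplectic Gelfand--Graev spaces}, arXiv:2612.16767.

\bibitem[Cai]{Cai} Y. Cai, \emph{Unramified Whittaker functions for certain Brylinski--Deligne covering groups}, Forum Math. 32 (2020). We follow the numbering of the April 2019 version of arXiv:1904.12594.

\bibitem[CGP]{CGP} G. Chinta, P. E. Gunnells and A. Pusk\'as, \emph{Metaplectic Demazure operators and Whittaker functions}, arXiv:1408.5394.

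\bibitem[CO]{CO} G. Chinta and O. Offen, \emph{A metaplectic Casselman--Shalika formula for $\GL_r$}, Amer. J. Math. 135 (2013).

\bibitem[DJO]{DJO} E. Date, M. Jimbo and M. Okado, \emph{Crystal base and $q$-vertex operators}, Comm. Math. Phys. 155 (1993).

\bibitem[DZ]{DZ} P. Di Francesco and P. Zinn-Justin, \emph{Quantum Knizhnik--Zamolodchikov equation, generalized Razumov--Stroganov sum rules and extended Joseph polynomials}, arXiv:math-ph/0508059.

\bibitem[FZ]{FZ} T. Fonseca and P. Zinn-Justin, \emph{Higher spin polynomial solutions of quantum Knizhnik--Zamolodchikov equation}, arXiv:1212.4672.

\bibitem[Gao]{Gao} F. Gao, \emph{Hecke $L$-functions and Fourier coefficients of covering Eisenstein series}, Doc. Math. 25 (2020); and \emph{Generalized Bump--Hoffstein conjecture for coverings of the general linear groups}, arXiv:1612.04879.

\bibitem[GGK]{GGK} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine Gelfand--Graev functor and the quantum affine Schur--Weyl duality}, preprint.

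\bibitem[Gin]{Gin} D. Ginzburg, \emph{Tensor product $L$-functions on metaplectic covering groups of $\GL_r$}, arXiv:1908.07720.

\bibitem[Kap]{Kap} E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: coverings of the symplectic group}, arXiv:1902.00880.

\bibitem[KT]{KT} M. Kasatani and Y. Takeyama, \emph{The quantum Knizhnik--Zamolodchikov equation and non-symmetric Macdonald polynomials}, arXiv:math/0608773.

\bibitem[KMS]{KMS} M. Kashiwara, T. Miwa and E. Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. (N.S.) 1 (1995).

\bibitem[KP]{KP} D. A. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem[Lam]{Lam} T. Lam, \emph{Ribbon tableaux and the Heisenberg algebra}, arXiv:math/0310250.

\bibitem[LLT]{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras, and unipotent varieties}, J. Math. Phys. 38 (1997).

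\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem[McN]{McN} P. J. McNamara, \emph{The metaplectic Casselman--Shalika formula}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Su97]{Su97} T. Suzuki, \emph{Metaplectic Eisenstein series and the Bump--Hoffstein conjecture}, Duke Math. J. 90 (1997).

\bibitem[Su98]{Su98} T. Suzuki, \emph{Distinguished representations of metaplectic groups}, Amer. J. Math. 120 (1998).

\end{thebibliography}

\end{document}
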